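\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathcal K}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{{}^t\!}
\newcommand{\one}{\mathbf 1}
\newcommand{\wtts}{\overset{2,2}{\rightharpoonup}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\allowdisplaybreaks

\title[Space-time homogenization: uniqueness and rates]{Space-time homogenization for general nonlinear diffusion: uniqueness of the limit and convergence rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equation $\partial_tu_\e=\dv(a(x/\e,t/\e^r)\nabla\phi(u_\e))+f_\e$, where the periodic elliptic matrix $a$ is only bounded and measurable and solutions may change sign. We identify the homogenized equation for an arbitrary increasing homeomorphism $\phi$ of $\R$; for $r>2$ we also assume $(\phi^{-1})'>0$ a.e. This covers all porous medium and fast diffusion exponents. We prove that the homogenized problem has a unique weak solution, so that the whole family converges. At the critical ratio $r=2$, where the homogenized matrix depends on the solution, this answers a question of Akagi and Oka. For $\phi(u)=|u|^{p-1}u$ and bounded $BV$ data we also obtain algebraic error estimates. At $r=2$ the error is $O(\e^{\min\{p,1\}/10}|\log\e|)$ in every dimension, without any smoothness of $a$.
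\end{abstract}

\maketitle

\section{Introduction and main results}

\emph{Space-time homogenization} seeks the effective equation for diffusion in a medium that oscillates rapidly in both space and time. For the linear equation $\partial_tu_\e=\dv(a(\frac x\e,\frac t{\e^r})\nabla u_\e)$ with periodic $a$, the answer goes back to Bensoussan, Lions and Papanicolaou \cite{BLP} (see also Holmbom \cite{Ho}): the cell problem is parabolic if $r=2$ and elliptic otherwise. Convergence rates for all $r>0$ are due to Geng and Shen \cite{GS}.

Degenerate equations were homogenized in, e.g., \cite{NR}. The role of $r$ for the porous medium ($p>1$) and fast diffusion ($0<p<1$) equations
$$
\partial_tu_\e=\dv\big(a(\tfrac x\e,\tfrac t{\e^r})\nabla|u_\e|^{p-1}u_\e\big)+f_\e
$$
was clarified by Akagi and Oka \cite{AO1}, who found that at $r=2$ the cell problem depends on the limit solution. They identify the homogenized matrix for $0<p<2$, when $a$ is symmetric and $W^{1,1}$ in time \cite[Theorem 1.4]{AO1}. In \cite{AO2} they reach $p\ge2$ for nonnegative solutions with $f_\e=0$. For $p\ge3$ they also need a positivity condition, which excludes compactly supported initial data. These restrictions come from an $L^2$ estimate for $\nabla u_\e$ that is false in general \cite[\S3]{AO2}, and they reappear in the corrector results of Oka \cite{Ok}. At $r=2$ all three papers obtain convergence along subsequences only, and uniqueness of the limit is stated as an open problem in \cite[Remark 1.5 (iii)]{AO1}. We know of no convergence rate for this problem when $p\ne1$.

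In this paper we remove these restrictions, prove uniqueness and obtain a rate. Let $\Omega\subset\R^N$ be a smooth bounded domain, $I=(0,T)$ and $Q=\Omega\times I$. Let $a:\T^N\times\T\to\R^{N\times N}$ be measurable, not necessarily symmetric, and suppose that for some $\lambda\in(0,1]$,
\begin{equation}\label{ellip}
a(y,s)q\cdot q\ge\lambda|q|^2,\quad |a(y,s)q|\le|q|\quad\text{for }q\in\R^N.
\end{equation}
On the nonlinearity we assume only that
\begin{equation}\label{phi}
\phi\text{ is an increasing homeomorphism of $\R$ with }\phi(0)=0.
\end{equation}
We put $\beta=\phi^{-1}$ and $\hat\phi(\xi)=\int_0^\xi\phi$. The data satisfy
\begin{equation}\label{data}
u^0,\ \hat\phi(u^0)\in L^1(\Omega),\quad f\in L^1(Q)\cap L^2(I;H^{-1}(\Omega)).
\end{equation}
Conditions \eqref{ellip}--\eqref{data} are in force throughout.

Let $\K$ be the convex set of matrices $M$ with $Mq\cdot q\ge\lambda|q|^2$ and $|Mq|\le|q|/\lambda$ for all $q$. For measurable $b:Q\to\K$, consider
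\begin{equation}\label{eq}
\left\{\begin{aligned}
&\partial_tu=\dv(b\nabla v)+f,\quad v=\phi(u)&&\text{in }Q,\\
&v=0\ \text{ on }\partial\Omega\times I,\qquad u(\cdot,0)=u^0&&\text{in }\Omega.
\end{aligned}\right.
\end{equation}

\begin{defi}[Weak solution of \eqref{eq}]
A \emph{weak solution} is a function $u\in L^1(Q)$ such that $v=\phi(u)\in L^2(I;H^1_0(\Omega))$ and
$$
\int_Q\big[-(u-u^0)\partial_t\chi+b\nabla v\cdot\nabla\chi\big]=\int_Qf\chi\quad\text{for }\chi\in C_c^\infty(\Omega\times[0,T)).
$$
We call $j=b\nabla v$ its \emph{flux}.
\end{defi}

Our first theorem gives existence for the oscillating problem, and uniqueness for a class that contains the homogenized problem.

\begin{thm}[Existence and uniqueness]\label{T:wp}\leavevmode
\begin{enumerate}
\item[(i)] For every measurable $b:Q\to\K$, problem \eqref{eq} has a weak solution.
\item[(ii)] For every Borel map $B:\R\to\K$, problem \eqref{eq} with $b=B(v)$ has at most one weak solution.
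\end{enumerate}
\end{thm}

Let $V$ be the space of mean-zero functions in $H^1(\T^N)$. For $q\in\R^N$ and $0\le\mu<\infty$, let $\Phi^\mu_q\in L^2(\T;V)$ solve the \emph{cell problem}
\begin{equation}\label{cell}
\mu\,\partial_s\Phi^\mu_q=\dv_y\big(a(y,s)[q+\nabla_y\Phi^\mu_q]\big)\quad\text{in }\T^N\times\T.
\end{equation}
Let $\Phi^\infty_q\in V$ solve $\dv_y\big((\int_0^1a\,ds)[q+\nabla_y\Phi^\infty_q]\big)=0$. Denoting by $\langle\cdot\rangle$ the mean over a space-time period, we set
$$
A(\mu)q=\big\langle a\,[q+\nabla_y\Phi^\mu_q]\big\rangle,\qquad
B_\kappa(\xi)=A\big(\kappa\beta'(\xi)\big)\quad\text{for }\mu,\kappa\in[0,\infty].
$$
Here $\beta'$ is the pointwise derivative of the monotone function $\beta$. It exists and is finite off a Borel null set, on which we put $\beta'=1$. If $\kappa=\infty$, then $\kappa\beta'$ means $\infty$.

We allow an arbitrary temporal period $\tau$. The choice $\tau=\e^r$ gives $\kappa=0,1,\infty$ below for $r<2$, $r=2$, $r>2$, respectively.

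\begin{thm}[Homogenization theorem]\label{T:hom}
Let $\tau=\tau(\e)\to0_+$ and $\e^2/\tau\to\kappa\in[0,\infty]$ as $\e\to0_+$. If $\kappa=\infty$, assume that $\beta'>0$ a.e. Let $(f_\e)$ be bounded in $L^1(Q)$ and converge to $f$ weakly in $L^2(I;H^{-1}(\Omega))$. Let $u_\e$ be any weak solution of \eqref{eq} with $b=a(\frac x\e,\frac t\tau)$ and source $f_\e$.

Then the homogenized problem
\begin{equation}\label{hom}
\partial_tu_0=\dv\big(B_\kappa(v_0)\nabla v_0\big)+f,\quad v_0=\phi(u_0),\quad v_0|_{\partial\Omega}=0,\quad u_0|_{t=0}=u^0
\end{equation}
has exactly one weak solution. With $v_\e=\phi(u_\e)$, the whole family satisfies
\begin{alignat*}{2}
u_\e&\to u_0&&\text{strongly in }L^1(Q),\\
v_\e&\to v_0&&\text{weakly in }L^2(I;H^1_0(\Omega)),\\
a(\tfrac x\e,\tfrac t\tau)\nabla v_\e&\to B_\kappa(v_0)\nabla v_0\quad&&\text{weakly in }[L^2(Q)]^N.
\end{alignat*}
Moreover, $\nabla v_\e\wtts\nabla v_0+\nabla_yz$ in the two-scale sense of \S\ref{Ss:ts}, where
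\begin{equation}\label{z}
z(x,t,\cdot,\cdot)=\Phi^{\kappa\beta'(v_0(x,t))}_{\nabla v_0(x,t)}.
\end{equation}
\end{thm}

\begin{rmk}[Comparison with earlier results]\rm
Let $\phi(u)=|u|^{p-1}u$. Theorem \ref{T:hom} then applies to all $p,r\in(0,\infty)$ and all $u^0\in L^{p+1}(\Omega)$.

Since $\beta'(v_0)=\frac1p|u_0|^{1-p}$, the matrix $B_\kappa(v_0)$ agrees with that of \cite{AO1} where $u_0\ne0$. Its value on $\{u_0=0\}$ is immaterial, because $\nabla v_0=0$ a.e.\ there.

The hypotheses of \cite[Theorem 1.4]{AO1} and of \cite{AO2} imply ours. In the former, $(f_\e)$ is bounded in $L^1(I;L^{3-p}(\Omega))$ with $3-p>1$, so $f$ lies in that space by weak lower semicontinuity. In particular, the pair $(u_0,z)$ of \cite{AO1} is unique for $r=2$.
\end{rmk}

We next quantify the convergence for power nonlinearities. Put
$$
p_*=\min\{p,1\},\qquad p^*=\max\{p,1\},\qquad w(u)=|u|^{p^*-1}u.
$$
Thus $w(u)=u$ for fast diffusion and $w(u)=v$ for porous media. In both cases $|u-\bar u|^{p^*}\le C|w(u)-w(\bar u)|$. Extending the data by zero, set
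$$
\omega(h)=\sup_{|e|,|\sigma|\le h}\Big(\|u^0(\cdot+e)-u^0\|_{L^1(\R^N)}+\|f(\cdot+e,\cdot+\sigma)-f\|_{L^1(\R^{N+1})}\Big).
$$

\begin{thm}[Error estimate]\label{T:rate}
Let $\phi(u)=|u|^{p-1}u$ with $0<p<\infty$, and let $u^0$ and $f$ be bounded. Let $\e,\tau>0$ satisfy $h:=(\e+\sqrt\tau)^{p_*/10}\le1/2$. Let $u_\e$ be a weak solution of \eqref{eq} with $b=a(\frac x\e,\frac t\tau)$, and let $\bar u$ solve \eqref{hom} with $\kappa=\e^2/\tau$. Then
$$
\|w(u_\e)-w(\bar u)\|_{L^1(Q)}\le C\big(h|\log h|+\omega(h)\big),
$$
where $C$ depends only on $N,p,\lambda,\Omega,T,\|u^0\|_{L^\infty}$ and $\|f\|_{L^\infty}$.
\end{thm}

\begin{cor}[Algebraic rates]\label{C:rate}
In addition, let $u^0\in BV(\Omega)$, $f\in BV(Q)$ and $\tau=\e^r$. Let $u_0$ be the limit in Theorem \ref{T:hom} and $\gamma=p_*\min\{r/2,1\}/10$. Then, for small $\e$, the error $\|w(u_\e)-w(u_0)\|_{L^1(Q)}$ is at most
$$
\begin{cases}
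C\e^\gamma|\log\e|&\text{if }r=2,\\
C\big(\e^\gamma|\log\e|+\e^{(2-r)/2}\big)&\text{if }r<2\text{ and }a\in W^{1,1}(\T;L^\infty(\T^N)),\\
C\big(\e^\gamma|\log\e|+\e^{(r-2)p_*/3}\big)&\text{if }r>2\text{ and }\nabla_ya\in L^\infty.
\end{cases}
$$
\end{cor}

We do not claim that these exponents are optimal; for $p=1$ better ones are known \cite{GS}.

In place of a bound for $\nabla u_\e$, all the proofs use the level-set estimate $\int_Qg(v_\e)|\nabla v_\e|^2\le C\int_\R g$, which is familiar from equations with $L^1$ data \cite{BG}. It allows us to discard the values of $v_\e$ at which $\beta$ behaves badly.

We also borrow several other known ideas. Doubling of variables is due to Kruzhkov \cite{Kr}, its use for error estimates to Kuznetsov \cite{Ku}, and its second-order version to Carrillo \cite{Ca}. Our uniqueness proof adapts the square-root decomposition of Chen and Perthame \cite{CP}; see \cite{LWW} for entropy solutions of anisotropic Dirichlet problems. Oscillating test functions and adjoint correctors come from Tartar's method \cite{MT}. The intermediate equation with $\kappa=\e^2/\tau$ follows the linear theory of \cite{GS}.

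\bigskip\noindent
{\bf Structure of the paper.} Section \ref{S:pre} collects tools, and Section \ref{S:est} contains the a priori estimates. Section \ref{S:wp} proves a comparison inequality and Theorem \ref{T:wp}. Theorem \ref{T:hom} is proved in Section \ref{S:hom}, and the error estimates in Section \ref{S:rate}. The appendix treats the cell problems.

\medskip\noindent
{\bf Notation.}
\begin{itemize}
\item We write $g^\e(x,t)=g(\frac x\e,\frac t\tau)$ for $g$ on $\T^{N+1}=\T^N\times\T$. The transpose of $M$ is $\tr M$, and $M:\nabla^2=\sum M_{il}\partial_i\partial_l$.
\item We put $d(x)=\operatorname{dist}(x,\partial\Omega)$ and $\Omega_h=\{x\in\Omega:d(x)>h\}$. We denote by $\varrho_h$ a standard mollifier, on $\R^N$ or $\R$, supported in the open ball of radius $h$.
\item The truncation at $\pm m$ is $\pi_m$. We fix a smooth odd nondecreasing $S$ with $S=1$ on $[1,\infty)$, and put $S_\delta=S(\cdot/\delta)$.
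\item A Lipschitz function $F:\R\to\R$ is \emph{admissible} if $F'$ has compact support.
\item Constants $C$ may change from line to line.
\end{itemize}

\section{Preliminaries}\label{S:pre}

\subsection{Space-time two-scale convergence}\label{Ss:ts}
We use unfolding \cite{CDG}, which requires no relation between $\e$ and $\tau\to0_+$. Extend functions by zero outside $Q$ and put
$$
\mathcal T_\e W(x,t,y,s)=W\big(\e\lfloor\tfrac x\e\rfloor+\e y,\ \tau\lfloor\tfrac t\tau\rfloor+\tau s\big).
$$
We write $W_\e\wtts U$ if $\mathcal T_\e W_\e\to U$ weakly in $L^2(\R^{N+1}\times(0,1)^{N+1})$. The map $\mathcal T_\e$ is multiplicative and preserves $L^2$ norms. Also $\mathcal T_\e g^\e=g$, and $\mathcal T_\e W\to W$ strongly for fixed $W\in L^2$. This gives the following standard facts.
\begin{enumerate}
\item[(T1)] A bounded sequence in $L^2(Q)$ has a subsequence with $W_\e\wtts U$. Then $\|U\|_{L^2}\le\liminf\|W_\e\|_{L^2}$ and $W_\e\to\langle U\rangle$ weakly.
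\item[(T2)] If moreover $g\in L^\infty(\T^{N+1})$ and $\chi_\e\to\chi$ boundedly a.e.\ in $Q$, then $\chi_\e g^\e W_\e\wtts\chi gU$.
\item[(T3)] If $v_\e\to v_0$ weakly in $L^2(I;H^1_0(\Omega))$ and strongly in $L^1(Q)$, and $\nabla v_\e\wtts U$, then $U=\nabla v_0+\nabla_yz$ with $z\in L^2(Q;L^2(\T;V))$.
\end{enumerate}
For (T3), test with $\chi c^\e$, where $\chi\in C_c^\infty(Q)$ and $c$ is smooth with $\dv_yc=0$. One finds that $U-\nabla v_0$ is orthogonal to all such $c$, and hence is a $y$-gradient.

\subsection{Chain-rule formula}
We freely use the formula $\nabla\int_0^vg=g(v)\nabla v$ for $v\in H^1$ and bounded Borel $g$. The chain rule in time is also classical (cf.\ \cite{AL,Ca}).

\begin{lem}[Chain rule]\label{L:chain}
Let $u$ be a weak solution of \eqref{eq}, let $F$ be admissible and let $\hat F$ be a primitive of $F\circ\phi$. Then, for $\chi\in C_c^\infty(Q)$,
\begin{equation}\label{ch1}
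-\int_Q\hat F(u)\partial_t\chi+\int_Qj\cdot\nabla(F(v)\chi)=\int_QfF(v)\chi.
\end{equation}
Suppose also that $F$ is nondecreasing. Let either $0\le\chi\in C_c^\infty(\Omega)$, or $\chi\equiv1$ and $F(0)=0$. Then, at every Lebesgue point $t$ of $u:I\to L^1(\Omega)$,
\begin{equation}\label{ch2}
\int_\Omega\big[\hat F(u(t))-\hat F(u^0)\big]\chi+\int_0^t\!\!\int_\Omega j\cdot\nabla(F(v)\chi)\le\int_0^t\!\!\int_\Omega fF(v)\chi.
\end{equation}
\end{lem}

\begin{proof}
By linearity we may assume that $F$ is nondecreasing and $\chi\ge0$. Put $u(t)=u^0$ for $t<0$. Then $u-u^0\in W^{1,2}(-1,T;H^{-1}(\Omega))$, and $\partial_tu=\dv j+f$ for $t>0$. Since $\hat F$ is convex,
$$
\hat F(u(t+\sigma))-\hat F(u(t))\ge\big(u(t+\sigma)-u(t)\big)F(v(t)).
$$
Multiply by $\chi/\sigma$ and integrate. The integral of the product of an element of $L^1\cap H^{-1}$ and an element of $H^1_0\cap L^\infty$ equals their duality pairing, and the difference quotients of $u$ converge to $\partial_tu$ in $L^2(H^{-1})$. Letting $\sigma\to0_\pm$ gives the two inequalities in \eqref{ch1}. Integrating over $(0,t)$ only and letting $\sigma\to0_-$ gives \eqref{ch2}.
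\end{proof}

\subsection{Cell problems}
For $0<\mu<\infty$, let $\Psi^\mu_q\in L^2(\T;V)$ solve the adjoint problem $-\mu\partial_s\Psi^\mu_q=\dv_y(\tr a[q+\nabla_y\Psi^\mu_q])$. The next lemma is proved in the appendix; see \cite[\S2]{GS} for (i) and for variants of (iv).

\begin{lem}[Properties of correctors]\label{L:cell}
The cell problems are uniquely solvable, and the following hold.
\begin{enumerate}
\item[(i)] For $\mu\in[0,\infty]$, we have $\|q+\nabla_y\Phi_q^\mu\|_{L^2}\le|q|/\lambda$ and $A(\mu)\in\K$.
\item[(ii)] For $\mu,\nu\in(0,\infty)$, we have $|A(\mu)-A(\nu)|\le\lambda^{-2}|\mu/\nu-1|$.
\item[(iii)] For $\mu\in(0,\infty)$, we have $\|\Phi^\mu_q\|_{L^\infty}\le C(N,\lambda)|q|$. The function $\Psi_q^\mu$ satisfies the same two bounds as $\Phi_q^\mu$, and $\langle\tr a[q+\nabla_y\Psi_q^\mu]\rangle=\tr A(\mu)q$.
\item[(iv)] If $a\in W^{1,1}(\T;L^\infty(\T^N))$, then $|A(\mu)-A(0)|\le C\mu^{1/2}$. If $\nabla_ya\in L^\infty$, then $|A(\mu)-A(\infty)|\le C\mu^{-1/3}$.
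\end{enumerate}
\end{lem}

\section{Uniform estimates and convergence}\label{S:est}

\begin{lem}[Uniform estimates]\label{L:est}
Every weak solution of \eqref{eq} satisfies {\rm(i)--(iv)} below. The constant $C$ depends only on $\lambda,\Omega,T$ and a bound for the four norms in \eqref{data}.
\begin{enumerate}
\item[(i)] $\|\hat\phi(u)\|_{L^\infty(I;L^1)}+\|\nabla v\|_{L^2(Q)}+\|\partial_tu\|_{L^2(I;H^{-1})}\le C$.
\item[(ii)] For every Borel function $g\ge0$,
\begin{equation}\label{level}
\int_Qg(v)|\nabla v|^2\le C\int_\R g.
\end{equation}
\item[(iii)] $\int_0^{T-\sigma}\!\int_\Omega\Delta_\sigma u\,\Delta_\sigma\pi_m(v)\le C\sigma$ for $m>0$ and $\sigma\in I$, where $\Delta_\sigma u(t)=u(t+\sigma)-u(t)$.
\item[(iv)] For small $h>0$ and a.e.\ $t<6h^3$,
$$
\|u(t)-u^0\|_{L^1(\Omega_{2h})}\le2\omega(h)+Ch^{1/2}\|\nabla v\|_{L^2(\Omega\times(0,t))}+\|f\|_{L^1(\Omega\times(0,t))}.
$$
\end{enumerate}
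If $\phi$ and the data are as in Theorem \ref{T:rate}, then also, with $C$ as in that theorem,
\begin{enumerate}
\item[(v)] $|u|\le K:=1+\|u^0\|_{L^\infty}+T\|f\|_{L^\infty}$, and $\|u(t)-u^0\|_{L^1(\Omega)}\le C(h+\omega(h))$ for a.e.\ $t<6h^3$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $\chi=1$ and $F=\pi_m$ in \eqref{ch2}, and let $m\to\infty$. This gives
\begin{equation}\label{energy}
\int_\Omega\hat\phi(u(t))+\lambda\int_0^t\!\!\int_\Omega|\nabla v|^2\le\int_\Omega\hat\phi(u^0)+\int_0^t\langle f,v\rangle_{H^1_0},
\end{equation}
and (i) follows. For $0\le g\in C_c(\R)$, take $F(\xi)=\int_0^\xi g$ and $\hat F(0)=0$. Since $|F|\le\|g\|_{L^1}$ and $0\le\hat F(\xi)\le\|g\|_{L^1}|\xi|$, we get \eqref{level}. It is an inequality between two measures on $\R$, so it extends to Borel $g$. Assertion (iii) follows from (i) and $\|\Delta_\sigma u\|_{L^2(H^{-1})}\le C\sigma$.

For (iv), fix $x'\in\Omega_h$ and take $\chi=\varrho_h(\cdot-x')$ and $F=S_\delta(\cdot-\phi(u^0(x')))$ in \eqref{ch2}. Drop the nonnegative term containing $F'$ and let $\delta\to0_+$. We obtain
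$$
\int_\Omega\chi|u(t)-u^0(x')|\le\int_\Omega\chi|u^0-u^0(x')|+\int_0^t\!\!\int_\Omega\big(|j||\nabla\chi|+|f|\chi\big).
$$
Now integrate over $x'\in\Omega_h$, and use the triangle inequality and $t^{1/2}/h\le Ch^{1/2}$.

For (v), take $\chi=1$, $F(\xi)=|\pi_m(\xi)|^{(\ell-1)/p}\operatorname{sgn}\xi$ with $\ell\ge p+1$, and $\hat F(0)=0$. Then $|F(v)|\le(\ell\hat F(u))^{1-1/\ell}$. Hence $Y(t)=\ell\int_\Omega\hat F(u(t))$ satisfies
$$
Y(t)\le\|u^0\|_{L^\ell}^\ell+\ell\int_0^t\|f\|_{L^\ell}Y^{1-1/\ell},
$$
so that $Y^{1/\ell}\le\|u^0\|_{L^\ell}+\int_0^T\|f\|_{L^\ell}$. Letting $m\to\infty$ and then $\ell\to\infty$ gives $|u|\le K$.

Finally put $Z=\|u(t)-u^0\|_{L^1(\Omega)}$. By \eqref{energy}, $\int_0^t\int_\Omega|\nabla v|^2\le C(Z+t)$. So (iv) yields $Z\le2\omega(h)+Ch+Ch^{1/2}Z^{1/2}$, and (v) follows.
\end{proof}

\begin{lem}[Compactness]\label{L:cpt}
Let $\phi_n$ satisfy \eqref{phi} and converge to $\phi$ locally uniformly. Let $u_n$ be weak solutions of problems \eqref{eq} with nonlinearities $\phi_n$, coefficients $b_n:Q\to\K$, and data whose norms in \eqref{data} are bounded. Then, along a subsequence, $u_n\to u$ in $L^1(Q)$. Moreover, $v_n=\phi_n(u_n)\to\phi(u)$ a.e., in $L^1(Q)$ and weakly in $L^2(I;H^1_0(\Omega))$.
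\end{lem}

\begin{proof}
For fixed $m$, the functions $\pi_m\circ\phi_n$ are uniformly equicontinuous. Hence, for each $\theta>0$,
$$
|\Delta_\sigma\pi_m(v_n)|\le\theta+C_{\theta,m}\,\Delta_\sigma u_n\,\Delta_\sigma\pi_m(v_n).
$$
By Lemma \ref{L:est} (i), (iii) and the Kolmogorov--Riesz theorem, $(\pi_m(v_n))_n$ is precompact in $L^1(Q)$. Since $\|v_n-\pi_m(v_n)\|_{L^1}\le C/m$, so is $(v_n)$. Thus, along a subsequence, $v_n\to v$ in the three stated senses, and $u_n=\phi_n^{-1}(v_n)\to\beta(v)$ a.e.

For $|\xi|\ge2m$ we have $\hat\phi_n(\xi)\ge\frac12|\xi|\min_\pm|\phi_n(\pm m)|$. So $(u_n)$ is equi-integrable by Lemma \ref{L:est} (i), and it converges in $L^1(Q)$.
\end{proof}

\section{Well-posedness}\label{S:wp}

\subsection{A comparison inequality}
We handle the boundary with the following weight.

\begin{lem}[Barrier]\label{L:bar}
For small $h>0$ there is $\zeta\in C_c^\infty(\Omega_{4h})$ such that $0\le\zeta\le C$, $|\nabla\zeta|\le C$, $|\nabla^2\zeta|\le C/h$ and
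$$
M:\nabla^2\zeta\le-1\quad\text{in }\Omega_{6h}\quad\text{for all }M\in\K.
$$
\end{lem}

\begin{proof}
Let $r_0$ be a uniform exterior ball radius of $\Omega$, and let $m=N/\lambda^2$. For $M\in\K$ one computes $M:\nabla^2(-|x|^{-m})\le-2\lambda m|x|^{-m-2}$. So, for $c$ large, all the functions
$$
c\big(r_0^{-m}-|x-x_0|^{-m}\big),\qquad\operatorname{dist}(x_0,\Omega)=r_0,
$$
satisfy $M:\nabla^2(\cdot)\le-1$ in $\Omega$. Their infimum is the Lipschitz function $g(d(x))$, where $g(\sigma)=c(r_0^{-m}-(r_0+\sigma)^{-m})$. Being a continuous infimum of supersolutions of a constant-coefficient equation, it satisfies the same inequality in $\mathcal D'(\Omega)$. Take $\zeta=\varrho_h*[\one_\Omega(g(d)-g(5h))^+]$.
\end{proof}

Let $u$ be a weak solution of \eqref{eq}. Let $B:\R\to\K$ be Borel, and let $\bar u$ be a weak solution with the same data and flux $\bar j=B(\bar v)\nabla\bar v$. In double integrals $\iint$ over $Q\times Q$, the functions $u,v,j$ are evaluated at $(x,t)$, and $\bar u,\bar v,\bar j$ at $(x',t')$.

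Take $\psi\in C_c^\infty((4h^3,T-4h^3))$ equal to $1$ on $[5h^3,T-5h^3]$ and monotone on either side. Set
$$
\rho=\varrho_h(x-x')\varrho_{h^3}(t-t'),\qquad\Theta=\rho\,\zeta(x')\psi(t').
$$
Let $\delta>0$, and let $L$ be a locally Lipschitz increasing homeomorphism of $\R$. Assume that, on an interval containing the ranges of $v$ and $\bar v$,
\begin{equation}\label{Lcond}
|L(\xi)-L(\xi')|\le\delta\quad\Longrightarrow\quad|\xi-\xi'|\le C_0h^2.
\end{equation}
Put $\Sigma=S_\delta(L(v)-L(\bar v))$ and
$$
E_1=\int_{\bar u}^uS_\delta\big(L(\phi(\xi))-L(\bar v)\big)\,d\xi,\qquad E_2=\int_{\bar u}^uS_\delta\big(L(v)-L(\phi(\xi))\big)\,d\xi.
$$
Finally, define
\begin{align*}
\mathcal R_0&=\iint|E_1-E_2||\partial_t\Theta|,\\
\mathcal R_1&=-\iint\rho\psi\Sigma\,(j-B(v)\nabla v)\cdot\nabla\zeta,\\
\mathcal R_2&=-\iint\Theta\,(j-\bar j)\cdot(\nabla_x+\nabla_{x'})\Sigma,\\
\iota(h)&=\esssup_{t<6h^3}\big(\|u(t)-u^0\|_{L^1(\Omega_{2h})}+\|\bar u(t)-u^0\|_{L^1(\Omega_{2h})}\big).
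\end{align*}

\begin{prop}[Comparison inequality]\label{P:comp}
For small $h$,
$$
\mathcal D_h:=\iint\rho\psi\one_{\Omega_{6h}}(x')|v-\bar v|\le C\big(h|\log h|+\omega(h)+\iota(h)\big)+\mathcal R_0+\mathcal R_1+\mathcal R_2,
$$
where $C$ depends only on $C_0$ and the quantities listed in Lemma \ref{L:est}.
\end{prop}

\begin{proof}
Apply \eqref{ch1}, with test function $\Theta$, to $u$ with $F=S_\delta(L(\cdot)-L(\bar v))$ and to $\bar u$ with $F=S_\delta(L(\cdot)-L(v))$. Integrate over the remaining variables and add. Since $\iint j\cdot\nabla_{x'}(\Sigma\Theta)=\iint\bar j\cdot\nabla_x(\Sigma\Theta)=0$ and $(\nabla_x+\nabla_{x'})\rho=0$, we obtain
\begin{multline}\label{double}
\iint\rho\psi\Sigma\,(B(v)\nabla v-\bar j)\cdot\nabla\zeta=\mathcal R_1+\mathcal R_2+\iint(E_1-E_2)\partial_t\Theta\\
+\iint E_2\rho\zeta\psi'+\iint\big(f(x,t)-f(x',t')\big)\Sigma\Theta.
\end{multline}
We have $0\le E_2\le|u-u^0(x)|+|u^0(x)-u^0(x')|+|u^0(x')-\bar u|$, and $\psi'\le0$ for $t'\ge5h^3$. So the last line is at most $C(\iota(h)+\omega(h))$.

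To treat the left-hand side, set
$$
M_1=\int_{\bar v}^vS_\delta(L(\xi)-L(\bar v))B(\xi)\,d\xi,\qquad M_2=\int_{\bar v}^vS_\delta(L(v)-L(\xi))B(\xi)\,d\xi.
$$
Row by row, $\dv_xM_1=\Sigma B(v)\nabla v$ and $\dv_{x'}M_2=-\Sigma\bar j$. Hence the left-hand side of \eqref{double} equals
$$
\iint\psi\big[(M_2-M_1)\nabla_x\rho\cdot\nabla\zeta-\rho\,M_2:\nabla^2\zeta\big].
$$
By \eqref{Lcond}, $M_i=|v-\bar v|\tilde B+O(h^2)$, where $\tilde B\in\K$ is the mean of $B$ between $\bar v$ and $v$. By Lemma \ref{L:bar}, the last integral is therefore at least
$$
\mathcal D_h-Ch-\frac Ch\int_{(\Omega\setminus\Omega_{7h})\times I}(|v|+|\bar v|).
$$
The function $W=(|v|+h)^{1/2}-h^{1/2}$ belongs to $L^2(I;H^1_0(\Omega))$, and $|v|\le2W^2+2h$. Hardy's inequality and Lemma \ref{L:est} (i), (ii) give
$$
\int_{(\Omega\setminus\Omega_{7h})\times I}|v|\le Ch^2+Ch^2\int_Q\frac{|\nabla v|^2}{|v|+h}\le Ch^2|\log h|.
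$$
The same holds for $\bar v$, which completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{T:wp}}
(i) Choose $\phi_n\in C^1(\R)$ with $\phi_n(0)=0$, with $\phi_n'$ between two positive constants depending on $n$, and with $|\phi_n-\phi|\le1/n$ on $[-n,n]$. Given $\tilde u\in L^2(Q)$, solve the linear Dirichlet problem
$$
\partial_tu=\dv(\phi_n'(\tilde u)b\nabla u)+f,\qquad u(0)=\pi_n(u^0).
$$
The map $\tilde u\mapsto u$ is continuous on $L^2(Q)$, and its range is precompact by the Aubin--Lions lemma. Schauder's theorem gives a fixed point $u_n$, which solves \eqref{eq} with $\phi_n$ and $\pi_n(u^0)$. Since $\hat\phi_n(\pi_n(u^0))\le\hat\phi(u^0)+1$, Lemma \ref{L:cpt} allows us to pass to the limit in the weak form.

(ii) Let $u,\bar u$ be two solutions. We use Proposition \ref{P:comp} with $L(\xi)=\xi$ and $\delta\le h^2$, and let $\delta\to0_+$ for fixed $h$. Here $\mathcal R_1=0$. Both $E_1$ and $E_2$ tend to $|u-\bar u|$ and are dominated by it, so $\mathcal R_0\to0$.

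Put $\varsigma=((B+\tr B)/2)^{1/2}$ and $\Lambda(\xi,\xi')=2\varsigma(\xi)\varsigma(\xi')-\tr B(\xi)-B(\xi')$. Then
$$
(j-\bar j)\cdot(\nabla v-\nabla\bar v)=|\varsigma(v)\nabla v-\varsigma(\bar v)\nabla\bar v|^2+\nabla v\cdot\Lambda(v,\bar v)\nabla\bar v.
$$
Dropping the square and integrating by parts in $x$ and in $x'$, we get
$$
\mathcal R_2\le-\sum_{i,l}\iint\mathcal N_{il}\,\partial_{x_i}\partial_{x'_l}\Theta,\qquad
\mathcal N=\int_0^v\!\!\int_0^{\bar v}S_\delta'(\xi-\xi')\Lambda(\xi,\xi')\,d\xi'd\xi.
$$
Since $\Lambda(\xi,\xi)=0$, we have $|\Lambda(\xi,\xi')|\le C(|\varsigma(\xi)-\varsigma(\xi')|+|B(\xi)-B(\xi')|)$. Continuity of translations in $L^1_{\rm loc}(\R)$ shows that $\mathcal N\to0$ pointwise, and $|\mathcal N|\le C|v|$. Thus $\limsup_{\delta\to0_+}\mathcal R_2\le0$, and
$$
\mathcal D_h\le C\big(h|\log h|+\omega(h)+\iota(h)\big).
$$
As $h\to0_+$, the right-hand side tends to zero by Lemma \ref{L:est} (iv), while $\mathcal D_h\to\|v-\bar v\|_{L^1(Q)}$. Hence $u=\bar u$.\qed

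\section{Proof of Theorem \ref{T:hom}}\label{S:hom}

Take any sequence $\e\to0_+$. By Lemma \ref{L:cpt}, (T1) and (T3), along a subsequence, $u_\e\to u_0$ and $v_\e\to v_0=\phi(u_0)$ as in Lemma \ref{L:cpt}, and
$$
\nabla v_\e\wtts U=\nabla v_0+\nabla_yz.
$$
To identify $z$ we need two lemmas. The first allows discontinuous functions of $v_\e$ in two-scale limits.

\begin{lem}[Composition with Borel functions]\label{L:borel}
If Borel functions $g_\e$ converge to $g$ in $L^2(\R)$, then $g_\e(v_\e)\nabla v_\e\wtts g(v_0)U$. If $Z\subset\R$ is a Borel null set, then $\nabla v_0=0$ and $z=0$ a.e.\ on $\{v_0\in Z\}$.
\end{lem}

\begin{proof}
For $g_\e=g\in C_c(\R)$ the convergence follows from (T2). Then (T1) and \eqref{level} give $\int_Qg(v_0)^2\langle|U|^2\rangle\le C\int_\R g^2$, and this inequality extends to Borel $g$. Taking $g=\one_Z$ proves the second assertion. The first follows from this inequality, \eqref{level} and the density of $C_c(\R)$ in $L^2(\R)$.
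\end{proof}

For $m\in\mathbb N$, consider the compact set
$$
G_m=\big\{\xi\in[-m,m]:|\beta(\xi')-\beta(\xi)|\le m|\xi'-\xi|\text{ whenever }|\xi'-\xi|\le1\big\}.
$$
Every point at which $\beta$ has a finite derivative lies in some $G_m$. Hence $\R\setminus\bigcup_mG_m$ is a null set.

\begin{lem}[Cut-off in the values]\label{L:cut}
Let $G=G_m\ne\emptyset$. There are admissible functions $F_\e:\R\to[0,1]$ and $P_\e$ such that, with $\mathcal F_\e(\xi)=\int_0^\xi F_\e\,d\beta$,
\begin{gather*}
F_\e\to\one_G\ \text{ and }\ P_\e'\to\one_G\beta'\quad\text{in }L^2(\R),\\
\e\|F_\e'\|_{L^1}\to0,\qquad\|\mathcal F_\e-P_\e\|_{L^\infty}=o(\e).
\end{gather*}
Moreover, $P_\e$ converges uniformly to a bounded continuous function.
\end{lem}

\begin{proof}
The measure $\theta_\e$ of $\{0<\operatorname{dist}(\cdot,G)<\e\}$ is positive and tends to zero. Set $\ell=\e\theta_\e^{1/2}=o(\e)$ and
$$
F_\e=\big(1-\operatorname{dist}(\cdot,G)/\ell\big)^+,\qquad P_\e(\xi)=\frac1\ell\int_\xi^{\xi+\ell}\mathcal F_\e.
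$$
Then $F_\e\to\one_G$ in $L^2$, and $\e\|F_\e'\|_{L^1}\le\e\theta_\e/\ell=\theta_\e^{1/2}$ for small $\e$.

The derivative $P_\e'(\xi)=\ell^{-1}\int_\xi^{\xi+\ell}F_\e\,d\beta$ vanishes unless $[\xi,\xi+\ell]$ lies within distance $2\ell$ of a point of $G$. So $0\le P_\e'\le4m$ by the definition of $G$. Since $\mathcal F_\e$ is nondecreasing, $|\mathcal F_\e-P_\e|\le\ell P_\e'\le4m\ell$.

Clearly $P'_\e\to0$ off $G$. If $\xi\in G$ is a density point of $G$, then $\min_{[\xi,\xi+\ell]}F_\e\to1$. If $\beta$ is also differentiable at $\xi$, it follows that $P_\e'(\xi)\to\beta'(\xi)$. Dominated convergence gives $P_\e'\to\one_G\beta'$ in $L^1\cap L^2$. Since $P_\e(0)\to0$, the last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:hom}]
Fix $G=G_m\neq\emptyset$, $\chi\in C_c^\infty(Q)$, and $g\in C^\infty(\T^{N+1})$ with zero mean in $y$. Write $\partial_sg=\dv_yc$ with $c$ smooth and $\langle c\rangle=0$.

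Apply \eqref{ch1} to $u_\e$ with $F=F_\e$ and the test function $\e\chi g^\e$. We may take $\hat F_\e(u_\e)=\mathcal F_\e(v_\e)$, which is uniformly bounded. By \eqref{level}, the term containing $F_\e'$ is $O(\e\|F_\e'\|_{L^1})=o(1)$. The terms containing $f_\e$, $\partial_t\chi$ or $\nabla\chi$ are $O(\e)$. Therefore
\begin{equation}\label{key}
\frac{\e^2}\tau\,\mathcal I_\e+\mathcal J_\e\to0,
\end{equation}
where
$$
\mathcal I_\e=-\frac1\e\int_Q\chi\mathcal F_\e(v_\e)(\partial_sg)^\e,\qquad
\mathcal J_\e=\int_Q\chi F_\e(v_\e)a^\e\nabla v_\e\cdot(\nabla_yg)^\e.
$$
Lemma \ref{L:borel} and (T2) give $\mathcal J_\e\to\int_Q\chi\one_G(v_0)\langle aU\cdot\nabla_yg\rangle$.

In $\mathcal I_\e$ we may replace $\mathcal F_\e$ by $P_\e$ with an error $o(1)$. Since $(\partial_sg)^\e=\e\dv c^\e$,
$$
\mathcal I_\e=\int_Q\big[\chi P_\e'(v_\e)\nabla v_\e+P_\e(v_\e)\nabla\chi\big]\cdot c^\e+o(1).
$$
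Here $P_\e(v_\e)$ converges strongly in $L^2(Q)$ and $\langle c\rangle=0$. So Lemma \ref{L:borel} yields
$$
\mathcal I_\e\to\int_Q\chi(\one_G\beta')(v_0)\langle\nabla_yz\cdot c\rangle=-\int_Q\chi(\one_G\beta')(v_0)\langle z\,\partial_sg\rangle.
$$

In case $\kappa<\infty$, let $g$ run through a countable dense set. From \eqref{key} we infer that, a.e.\ on $\{v_0\in G\}$,
$$
-\kappa\beta'(v_0)\langle z\,\partial_sg\rangle+\big\langle a[\nabla v_0+\nabla_yz]\cdot\nabla_yg\big\rangle=0\quad\text{for all such }g.
$$
This also holds for $g=g(s)$, as $z$ has zero mean in $y$. So $z$ solves \eqref{cell} with $\mu=\kappa\beta'(v_0)$ and $q=\nabla v_0$.

In case $\kappa=\infty$, \eqref{key} forces $\mathcal I_\e\to0$. Thus $\beta'(v_0)\partial_sz=0$ on $\{v_0\in G\}$. Since $\{\beta'=0\}$ is a null set, Lemma \ref{L:borel} shows that $z$ is independent of $s$ there. For $g=g(y)$ we have $\mathcal I_\e=0$, so that $\langle aU\cdot\nabla_yg\rangle=0$. Hence $z=\Phi^\infty_{\nabla v_0}$ on $\{v_0\in G\}$.

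We have proved \eqref{z} a.e.\ on $\{v_0\in\bigcup_mG_m\}$. On the complement both sides vanish by Lemma \ref{L:borel}. Consequently $a^\e\nabla v_\e\to\langle aU\rangle=B_\kappa(v_0)\nabla v_0$ weakly, and $u_0$ solves \eqref{hom}.

By Lemma \ref{L:cell}, $B_\kappa$ is a Borel map into $\K$. Theorem \ref{T:wp} (ii) shows that $u_0$, and hence $z$, does not depend on the subsequence. So the whole family converges.
\end{proof}

\section{Proof of Theorem \ref{T:rate}}\label{S:rate}

Write $u=u_\e$, $\kappa=\e^2/\tau$ and $B=B_\kappa$. The solution $\bar u$ exists by Theorems \ref{T:wp} and \ref{T:hom}, applied with periods $(\e',\e'^2/\kappa)$ as $\e'\to0_+$. Since $|u|,|\bar u|\le K$, we may assume that $h$ is small. We shall estimate the remainders in Proposition \ref{P:comp}. On $\{u\ne0\}$ we write $\nabla u=\beta'(v)\nabla v$.

\subsection{Choice of parameters}
Set
$$
\eta=h^{4/p},\qquad\delta=h\min\{h,\eta\}.
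$$
Call $k$ a \emph{regular level} if $\eta\le|k|\le K+1$. For such $k$ put
$$
D=\phi'(k),\qquad R=(h^3\delta D)^{-1/2},\qquad\alpha=\e R+\tau DR^2.
$$
We claim that, uniformly in $k$,
\begin{equation}\label{par}
\delta^{p_*}\le h^2,\quad\delta D\le Ch^2,\quad h^{-1}\le CR,\quad\e R^2\le Ch,\quad\alpha\le Ch\delta.
\end{equation}
The first two follow from $\delta\le h^2$ if $p\ge1$, and from $\delta=h\eta$ if $p<1$. The second implies the third. For the last two, recall that $\e\le h^{10/p_*}$, $\tau\le h^{20/p_*}$ and $DR^2=h^{-3}\delta^{-1}$.
\begin{itemize}
\item If $p\le4$, then $\delta$ and $\delta D$ are at least $h^{5/p_*}/C$, so $R\le Ch^{-4/p_*}$. Thus $\e R^2\le Ch^2$ and $\alpha/\delta\le C(h+h^7)$.
\item If $p>4$, then $\delta=h^2$ and $D\ge h^4$, so $R^2\le h^{-9}$. Thus $\e R^2\le h$ and $\alpha/\delta\le h^{7/2}+h^{13}$.
\end{itemize}

We record two more facts. Since $\delta\le h|k|$,
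\begin{equation}\label{freeze}
|\phi'(\xi)-D|\le CD\delta/|k|\le ChD\quad\text{for }|\xi-k|\le\delta.
\end{equation}
By \eqref{level} and the Cauchy--Schwarz inequality,
\begin{equation}\label{low}
\int_Q\one_{\{|u|\le2\eta\}}|\nabla v|+\int_Q\one_{\{|\bar u|\le2\eta\}}|\nabla\bar v|\le C\eta^{p/2}=Ch^2.
\end{equation}

\subsection{Local estimates at a regular level}
Fix $(x',t')\in\operatorname{supp}(\zeta\psi)$. In this subsection $\int$ denotes integration in $(x,t)$.

\begin{lem}[Quantitative compensated compactness]\label{L:loc}
Let $k$ be a regular level. Let $H\in C^2(\R)$ satisfy $\operatorname{supp}H'\subset[k-\delta,k+\delta]$ and $|H^{(i)}|\le C\delta^{-i}$ for $i=0,1,2$. Let $\tilde\rho$ be $\rho$ or $h\partial_{x_l}\rho$. If $g\in L^2(\T^{N+1})$ and $\langle g\rangle=0$, then
\begin{equation}\label{loc1}
\Big|\int\tilde\rho H(u)g^\e\Big|\le C\alpha\|g\|_{L^2}.
\end{equation}
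Let $X$ and $J$ be $\e$-periodic in $x$ and $\tau$-periodic in $t$, and suppose that, for some $m\ge0$,
$$
\partial_tX=\dv J,\quad|X|\le\e m,\quad\langle|\nabla X|^2\rangle^{1/2}\le m,\quad\langle|J|^2\rangle^{1/2}\le Dm.
$$
Then
\begin{align}
\Big|\int\rho H'(u)\big[j\cdot\nabla X+(J-\langle J\rangle)\cdot\nabla u\big]\Big|&\le ChDm,\label{loc2}\\
\Big|\int\rho H(u)\,J\cdot\nabla X\Big|&\le C\alpha Dm^2.\label{loc3}
\end{align}
\end{lem}

\begin{proof}
Let $Q_n=\{|x-x'|<nh,\ |t-t'|<nh^3\}$, so that $Q_3\subset Q$. Write $\|W\|_*^2=|Q_1|^{-1}\int_{Q_1}|W|^2$. The function $\tilde\rho$ is supported in $Q_1$, and
$$
|\tilde\rho|+h|\nabla\tilde\rho|+h^3|\partial_t\tilde\rho|\le C/|Q_1|.
$$
Since $\e\le h$ and $\tau\le h^3$, we have $\|g^\e\|_*\le C\|g\|_{L^2}$ for every periodic $g$.

\emph{Step 1: a local level-set estimate.} In \eqref{ch1} take $F=\pi_{K^p}$, and let $\chi$ be the square of a cut-off between $Q_2$ and $Q_3$. As $u$ and $f$ are bounded, Young's inequality gives $\int_{Q_2}|\nabla v|^2\le Ch^{-3}|Q_1|$.

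Next take $F(\xi)=\int_0^\xi\one_{\phi([k-\delta,k+\delta])}$, $\hat F(0)=0$, and a cut-off between $Q_1$ and $Q_2$. Since $|F|+|\hat F(u)|\le C\delta D$,
$$
\int_{Q_1}\one_{\{|u-k|\le\delta\}}|\nabla v|^2\le C\delta D\,(h^{-3}+h^{-5/2}+1)|Q_1|.
$$
Thus $\Gamma=(\delta D)^{-1}\one_{\{|u-k|\le\delta\}}|\nabla v|$ satisfies $\|\Gamma\|_*\le CR$. Moreover, by \eqref{freeze},
\begin{equation}\label{Gamma}
|\nabla H(u)|\le C\Gamma,\qquad|H'(u)j|\le CD\Gamma,\qquad|j||\nabla H'(u)|\le CD\Gamma^2.
\end{equation}

\emph{Step 2: a product rule.} Let $Y\in L^\infty(\R^{N+1})$ satisfy $\partial_tY=\dv c+e$, with $\nabla Y,c\in L^2_{\rm loc}$ and $e\in L^1_{\rm loc}$. Apply \eqref{ch1} with $F=H'\circ\beta$ and $\hat F=H$, taking for $\chi$ the product of $\tilde\rho$ and a space-time mollification of $Y$. Removing the mollification, we get
\begin{multline*}
\int\big[c\cdot\nabla(\tilde\rho H(u))+\tilde\rho H'(u)j\cdot\nabla Y-\tilde\rho H(u)e\big]\\
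=\int Y\big[H(u)\partial_t\tilde\rho-j\cdot\nabla(\tilde\rho H'(u))+f\tilde\rho H'(u)\big].
\end{multline*}
By \eqref{Gamma}, the right-hand side is bounded by $C\|Y\|_{L^\infty}(h^{-3}+DR/h+DR^2+\delta^{-1})$. Since $DR^2=h^{-3}\delta^{-1}$ and $h^{-1}\le CR$,
\begin{equation}\label{prod}
\Big|\int\big[c\cdot\nabla(\tilde\rho H(u))+\tilde\rho H'(u)j\cdot\nabla Y-\tilde\rho H(u)e\big]\Big|\le CDR^2\|Y\|_{L^\infty}.
\end{equation}
Also by \eqref{Gamma},
\begin{equation}\label{two}
\Big|\int c\cdot\nabla(\tilde\rho H(u))\Big|\le CR\|c\|_*,\quad\Big|\int\tilde\rho H'(u)j\cdot\nabla Y\Big|\le CDR\|\nabla Y\|_*.
\end{equation}

\emph{Step 3: conclusion.} Write $g=\dv_yg_1+g_2'(s)$, where $g_2(s)=\int_0^s\int_{\T^N}g$ is periodic and $g_1=\nabla_y\Delta_y^{-1}(g-g_2')$. Then $\|g_1\|_{L^2}+\|g_2\|_{L^\infty}\le C\|g\|_{L^2}$. Estimates \eqref{prod} and \eqref{two}, with $Y=\tau g_2(t/\tau)$, $c=-\e g_1^\e$ and $e=g^\e$, give \eqref{loc1}.

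Next use \eqref{prod} with $Y=X$, $c=J-\langle J\rangle$ and $e=0$, and estimate $\int H(u)c\cdot\nabla\rho$ by \eqref{loc1}. The left-hand side of \eqref{loc2} is then at most $CDm(\e R^2+\alpha/h)$, and \eqref{par} gives \eqref{loc2}.

Finally, use \eqref{prod} and \eqref{two} with $Y=X^2/2$, $c=XJ$ and $e=-J\cdot\nabla X$. The left-hand side of \eqref{loc3} is at most $CDm^2(\e R+\e^2R^2)$, and $\e R\le\alpha\le C$.
\end{proof}

\subsection{Estimates of the remainders}
Let $L=L_\sigma$ equal $\beta$ outside $(-\sigma,\sigma)$ and be linear on $[-\sigma,\sigma]$, where $0<\beta(\sigma)<\delta$. Then $|L-\beta|\le\delta$. Since $\phi$ is $p_*$-H\"older continuous on $[-K,K]$ and $\delta^{p_*}\le h^2$, condition \eqref{Lcond} holds.

As $\sigma\to0_+$, we have $\Sigma\to S_\delta(u-\bar u)$ and $E_1,E_2\to\int_0^{u-\bar u}S_\delta$ boundedly. In particular, $\mathcal R_0\to0$.

\begin{lem}[Dissipation term]\label{L:R2}
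We have $\mathcal R_2\le Ch$, uniformly in $\sigma$.
\end{lem}

\begin{proof}
We split the integral according to the value of $\bar u$.

\emph{The part $|\bar u|<\eta$.} Note that $j\cdot\nabla_x\Sigma\ge0\ge\bar j\cdot\nabla_{x'}\Sigma$. Moreover $\one_{\{|\bar u|<\eta\}}\nabla_{x'}\Sigma=\nabla_{x'}W$, where
$$
W=S_\delta\big(L(v)-L(\pi_{\eta^p}(\bar v))\big)-S_\delta(L(v)).
$$
We have $|W|\le2$, and $W=0$ if $|u|>2\eta$. Integrating the two cross terms by parts and using \eqref{low}, we bound this part of $\mathcal R_2$ from above by
$$
\iint\big[Wj\cdot\nabla_{x'}\Theta-\one_{\{|\bar u|<\eta\}}\Sigma\,\bar j\cdot\nabla_x\Theta\big]\le Ch^{-1}h^2.
$$

\emph{The part $|\bar u|\ge\eta$.} Fix $(x',t')$. Then $k=\bar u(x',t')$ is a regular level. With $q=\nabla\bar v(x',t')/D$ we have
$$
(\nabla_x+\nabla_{x'})\Sigma=S_\delta'(u-k)(\nabla u-q).
$$
Set $X=\e(\Phi_q^{\kappa/D})^\e$ and $J=Da^\e(q+\nabla X)$. Since $\kappa=\e^2/\tau$, the cell problem reads $\partial_tX=\dv J$. Also $\langle J\rangle=DA(\kappa/D)q=\bar j$. By Lemma \ref{L:cell}, the hypotheses of Lemma \ref{L:loc} hold with $m=C|q|$. With $Z=\nabla u-q-\nabla X$, we have the identity
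\begin{multline}\label{split}
(j-\bar j)\cdot(\nabla u-q)=(j-J)\cdot Z+\big[j\cdot\nabla X+(J-\bar j)\cdot\nabla u\big]\\
-J\cdot\nabla X-(J-\bar j)\cdot q.
\end{multline}
Here $j-J=Da^\e Z+(\phi'(u)-D)a^\e\nabla u$. So, where $|u-k|\le\delta$, \eqref{ellip} and \eqref{freeze} give
$$
(j-J)\cdot Z\ge-\frac{|\phi'(u)-D|^2}{4\lambda D}|\nabla u|^2\ge-C\frac{\delta^2}{u^2}\beta'(v)|\nabla v|^2.
$$
Multiply \eqref{split} by $-\rho S_\delta'(u-k)$ and integrate in $(x,t)$. For the bracket use \eqref{loc2} with $H=S_\delta(\cdot-k)$. For the last two terms use \eqref{loc3} and \eqref{loc1} with $H=\delta S_\delta'(\cdot-k)$. Since $\alpha/\delta\le Ch$, the result is at most
$$
C\delta\int\rho\,\one_{\{|u|\ge\eta/2\}}\frac{\beta'(v)}{\beta(v)^2}|\nabla v|^2+ChD|q|+ChD|q|^2.
$$
Now $D|q|=|\nabla\bar v|$ and $D|q|^2=\beta'(\bar v)|\nabla\bar v|^2$. Integrating against $\zeta\psi\,dx'dt'$ and applying \eqref{level} to $v$ and $\bar v$, we obtain the bound
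$$
C\delta\int_{\eta/2}^\infty\frac{d\xi}{\xi^2}+Ch+Ch\int_{-K^p}^{K^p}\beta'\le C\Big(\frac\delta\eta+h\Big)\le Ch.
$$
This proves the lemma.
\end{proof}

\begin{lem}[Flux term]\label{L:R1}
We have $\lim_{\sigma\to0_+}|\mathcal R_1|\le Ch|\log h|$.
\end{lem}

\begin{proof}
In the limit, $\Sigma$ is replaced by $S_\delta(u-\bar u)$. Fix $(x',t')\in\operatorname{supp}(\zeta\psi)$, and now let $q=\nabla\zeta(x')$. We decompose
$$
S_\delta(u-\bar u)=\int_{|k|\le K+1}H_k'(u)\,dk,\quad
H_k(\xi)=\frac12\int_{-\infty}^\xi S_\delta'(\xi'-k)S_\delta(\xi'-\bar u)\,d\xi'.
$$
By \eqref{low}, the levels $|k|<\eta$ contribute at most $Ch^2$.

For a regular level $k$, set $X=\e(\Psi_q^{\kappa/D})^\e$ and $J=-D\,\tr a^\e(q+\nabla X)$. By Lemma \ref{L:cell} (iii), the hypotheses of Lemma \ref{L:loc} hold with $H=H_k$ and $m=C$, and $\langle J\rangle=-D\,\tr A(\kappa/D)q$. Therefore
\begin{align*}
(j-B(v)\nabla v)\cdot q={}&-\big[j\cdot\nabla X+(J-\langle J\rangle)\cdot\nabla u\big]\\
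&+(j-Da^\e\nabla u)\cdot(q+\nabla X)\\
&+\big(DA(\kappa/D)\nabla u-B(v)\nabla v\big)\cdot q.
\end{align*}
Where $|u-k|\le\delta$, the last two lines are bounded by $C\delta|k|^{-1}|\nabla v|(1+|\nabla X|)$, by \eqref{freeze} and Lemma \ref{L:cell} (ii). Hence \eqref{loc2} and the Cauchy--Schwarz inequality give
$$
\Big|\int\rho H_k'(u)(j-B(v)\nabla v)\cdot q\Big|\le ChD+\frac C{|k|}\Big(\int\rho\,\one_{\{|u-k|\le\delta\}}|\nabla v|^2\Big)^{1/2}.
$$
By \eqref{level} and \eqref{par}, the integral of the right-hand side in $(x',t')$ is at most
$$
ChD+C|k|^{-1}(\delta D)^{1/2}\le Ch\big(\phi'(k)+|k|^{-1}\big).
$$
Integration over the regular levels completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:rate}]
Let $\sigma\to0_+$ in Proposition \ref{P:comp}. Lemmas \ref{L:R2}, \ref{L:R1} and \ref{L:est} (v) give
$$
\mathcal D_h\le C\big(h|\log h|+\omega(h)\big).
$$
For $|u|\le K$, the quantity $w(u)$ is a Lipschitz function both of $u$ and of $v$. Thus $|\nabla w(u)|\le C|\nabla v|$ and $|\Delta_\sigma w(u)|^2\le C\Delta_\sigma u\,\Delta_\sigma v$. Lemma \ref{L:est} (i), (iii) then yield
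$$
\iint\rho\psi\one_{\Omega_{6h}}(x')\big|w(u(x,t))-w(u(x',t'))\big|\le C(h+h^{3/2}).
$$
Also $|w(u)-w(\bar u)|\le C|v-\bar v|$, and $\psi\one_{\Omega_{6h}}=1$ outside a subset of $Q$ of measure $O(h)$. Hence $\|w(u)-w(\bar u)\|_{L^1(Q)}\le C(\mathcal D_h+h)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:rate}]
For bounded $BV$ data, $\omega(h)\le Ch$. So Theorem \ref{T:rate} gives $\|w(u_\e)-w(\bar u)\|_{L^1}\le C\e^\gamma|\log\e|$, where $\bar u$ corresponds to $\kappa=\e^{2-r}$. If $r=2$, then $\bar u=u_0$ and we are done.

Otherwise let $A_0=A(0)$ if $r<2$, and $A_0=A(\infty)$ if $r>2$. Since $A_0$ is constant, the isomorphism $\mathcal L=-\dv(A_0\nabla\,\cdot):H^1_0\to H^{-1}$ is symmetric. We have
$$
\partial_t(\bar u-u_0)+\mathcal L(\bar v-v_0)=\dv g,\qquad g=(B_\kappa(\bar v)-A_0)\nabla\bar v.
$$
Test this by $\mathcal L^{-1}(\bar u-u_0)$, and use Gronwall's inequality and \eqref{level}. We find
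\begin{align*}
\|w(\bar u)-w(u_0)\|_{L^2(Q)}^2&\le C\int_Q(\bar u-u_0)(\bar v-v_0)\le C\int_Q|g|^2\\
&\le C\int_{-K^p}^{K^p}|A(\kappa\beta'(\xi))-A_0|^2\,d\xi.
\end{align*}
Now apply Lemma \ref{L:cell} (iv). If $r<2$, the integrand is at most $C\kappa\beta'$, so the integral is $O(\kappa)$. If $r>2$, the integrand is at most $C\min\{1,(\kappa\beta')^{-2/3}\}\le C(\kappa\beta')^{-2p_*/3}$. Since $(\beta')^{-2p_*/3}$ is locally integrable, the integral is $O(\kappa^{-2p_*/3})$.
\end{proof}

\appendix
\section{Regularity of solutions to cell problems}

We prove Lemma \ref{L:cell}. Norms without a subscript are those of $L^2(\T^{N+1})$.

For $\mu\in\{0,\infty\}$, unique solvability follows from the Lax--Milgram theorem. For $0<\mu<\infty$, any solution in $L^2(\T;V)$ belongs to $W^{1,2}(\T;V^*)$. By Poincar\'e's inequality, the period map of \eqref{cell} is a strict contraction on mean-zero $L^2$ functions. So there is exactly one periodic solution.

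(i) Testing the cell problem by $\Phi=\Phi^\mu_q$ gives
$$
A(\mu)q\cdot q=\big\langle a[q+\nabla_y\Phi]\cdot[q+\nabla_y\Phi]\big\rangle\ge\lambda\|q+\nabla_y\Phi\|^2\ge\lambda|q|^2.
$$
Together with $|A(\mu)q|\le\|q+\nabla_y\Phi\|$, this proves (i).

(ii) The difference $W=\Phi_q^\mu-\Phi^\nu_q$ solves
$$
\mu\partial_sW-\dv_y(a\nabla_yW)=(1-\mu/\nu)\dv_y\big(a[q+\nabla_y\Phi_q^\nu]\big).
$$
Testing by $W$ gives $\|\nabla_yW\|\le\lambda^{-2}|\mu/\nu-1||q|$.

(iii) The function $\tilde\Phi(y,t)=\Phi(y,\mu t)$ solves \eqref{cell} with $1$ in place of $\mu$ and with the matrix $a(y,\mu t)$. Thus $E(t)=\|\tilde\Phi(t)\|^2_{L^2(\T^N)}$ satisfies $E'+E/C\le C|q|^2$ with $C=C(N,\lambda)$. Since $E$ is periodic, $\sup E\le C|q|^2$.

Now $W=\tilde\Phi+q\cdot y$ is a weak solution of a homogeneous uniformly parabolic equation in $\R^{N+1}$. The De Giorgi--Moser local bound \cite[Chapter III, \S8]{LSU} states that, for every $t$,
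$$
\|W\|_{L^\infty((0,1)^N\times(t-1,t))}\le C(N,\lambda)\|W\|_{L^2((-1,2)^N\times(t-2,t))}.
$$
This proves the bound for $\Phi$. Time reversal gives the bounds for $\Psi$.

Let $\Psi=\Psi^\mu_e$ with $e\in\R^N$, and test the equations of $\Phi$ and $\Psi$ by each other. One finds that both $A(\mu)q\cdot e$ and $q\cdot\langle\tr a[e+\nabla_y\Psi]\rangle$ equal
$$
\big\langle a[q+\nabla_y\Phi]\cdot[e+\nabla_y\Psi]\big\rangle+\mu\int_\T\langle\partial_s\Phi,\Psi\rangle_V\,ds.
$$

(iv) Let $|q|=1$. First suppose that $a\in W^{1,1}(\T;L^\infty)$. The solution $\Phi^0_q(s)\in V$ depends Lipschitz continuously on $a(\cdot,s)\in L^\infty$, so $\Phi_q^0\in W^{1,1}(\T;V)$. The difference $W=\Phi_q^\mu-\Phi_q^0$ solves $\mu\partial_sW-\dv_y(a\nabla_yW)=-\mu\partial_s\Phi_q^0$. Hence, by (iii),
$$
\lambda\|\nabla_yW\|^2\le\mu\|\partial_s\Phi_q^0\|_{L^1(\T;L^2)}\|W\|_{L^\infty(\T;L^2)}\le C\mu.
$$

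Next suppose that $\nabla_ya\in L^\infty$. Then $\Phi^\infty_q\in H^2(\T^N)$, so $g=\dv_y(a[q+\nabla_y\Phi_q^\infty])$ lies in $L^2$, and it has zero mean in $s$. The difference $W=\Phi^\mu_q-\Phi^\infty_q$ solves $\mu\partial_sW-\dv_y(a\nabla_yW)=g$. With $\tilde W=W-\int_0^1W\,ds$, we get $\lambda\|\nabla_yW\|^2\le C\|\tilde W\|$. On the other hand,
$$
\|\tilde W\|^2\le\|\tilde W\|_{L^2(\T;V^*)}\|\tilde W\|_{L^2(\T;V)}\le C\|\partial_s\Phi^\mu_q\|_{L^2(\T;V^*)}\|\nabla_yW\|\le\frac C\mu\|\nabla_yW\|.
$$
Hence $\|\nabla_yW\|\le C\mu^{-1/3}$. In both cases the difference of the matrices, applied to $q$, is $\langle a\nabla_yW\rangle$.\qed

\end{document}
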